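\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts,hyperref}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cX{\mathcal X}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\p{\partial}
\def\ve{\varepsilon}
\def\ls{\lesssim}
\newcommand{\w}[1]{\langle {#1} \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of global existence and scattering of small data solutions to quasilinear wave systems on $\mathbb{R}^2\times\mathbb{T}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hou, Tao and Yin [arXiv:2412.07463] proved small data global existence, pointwise decay and scattering for quasilinear wave systems on $\R^2\times\T$ with $Q_{\alpha\beta}$-type quadratic terms and cubic terms obeying the 2-D null condition. We give a short, self-contained proof of their theorem under the same hypotheses. The energy enters only through the ordinary Sobolev embedding, which gives no decay in time. The decay comes from one pointwise inequality, which trades four vector fields for a factor $\w{t+|x|}^{-2/5}$ and is applied four times.

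\vskip 0.2 true cm
\noindent\textbf{Keywords.} Quasilinear wave system, product space, null form, ghost weight, scattering
\end{abstract}

\section{Introduction}

The subject of this paper is the following Cauchy problem for $u=(u^1,\dots,u^m)$:
\begin{equation}\label{QWE}
\left\{
\begin{aligned}
&\Box u^i=G^i:=\sum_{j,k=1}^m\sum_{\alpha,\beta=0}^2\Big(\sum_{\gamma=0}^3C^{\alpha\beta\gamma}_{ijk}Q_{\alpha\beta}(\p_{\gamma}u^j,u^k)
+C^{\alpha\beta}_{ijk}Q_{\alpha\beta}(u^j,u^k)\Big)\\
&\hspace{2.4cm}+\sum_{j,k,l=1}^m\sum_{\alpha,\beta,\gamma=0}^3Q^{\alpha\beta\gamma}_{ijkl}\p_{\alpha}u^j\p_{\beta}u^k\p_{\gamma}u^l,\qquad i=1,\dots,m,\\
&(u,\p_tu)|_{t=0}=(u_{(0)},u_{(1)}).
\end{aligned}
\right.
\end{equation}
The variables are $t\ge0$, $x\in\R^2$ and $y\in\T=\R/2\pi\mathbb Z$, and the coefficients are real constants. We write $\p=(\p_0,\dots,\p_3)=(\p_t,\p_{x_1},\p_{x_2},\p_y)$, $\Box=\p_t^2-\Delta_x-\p_y^2$, and $Q_{\alpha\beta}(f,g)=\p_\alpha f\p_\beta g-\p_\beta f\p_\alpha g$, where the indices of $Q_{\alpha\beta}$ always lie in $\{0,1,2\}$. The quasilinear part is assumed to be symmetric, in the sense that
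\begin{equation}\label{sym}
\sum_{\alpha,\beta=0}^2\sum_{\gamma=0}^3C^{\alpha\beta\gamma}_{ijk}Q_{\alpha\beta}(\p_{\gamma}f,g)
=\sum_{\alpha,\beta,\gamma=0}^3Q_{ijk}^{\alpha\beta\gamma}\p^2_{\alpha\beta}f\p_{\gamma}g
\quad\text{with}\quad Q_{ijk}^{\alpha\beta\gamma}=Q_{ijk}^{\beta\alpha\gamma}=Q_{jik}^{\alpha\beta\gamma}.
\end{equation}
The cubic part is assumed to obey the 2-D null condition: for all $i,j,k,l$,
\begin{equation}\label{null}
\sum_{\alpha,\beta,\gamma=0}^2Q^{\alpha\beta\gamma}_{ijkl}\xi_\alpha\xi_\beta\xi_\gamma=0\quad\text{whenever }\xi_0^2=\xi_1^2+\xi_2^2.
\end{equation}
Fix an integer $N\ge21$, let $\w{x}=\sqrt{1+|x|^2}$, and measure the data by
\begin{equation}\label{data}
\ve:=\sum_{i+j\le2N+1}\|\w{x}^{4+i+j}\nabla_x^i\p_y^ju_{(0)}\|_{L^2(\R^2\times\T)}
+\sum_{i+j\le2N}\|\w{x}^{4+i+j}\nabla_x^i\p_y^ju_{(1)}\|_{L^2(\R^2\times\T)}.
\end{equation}
We prove the following.

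\begin{theorem}\label{thm1}
Assume \eqref{sym} and \eqref{null}. There exists $\ve_0>0$ such that, if $\ve\le\ve_0$, then \eqref{QWE} has a global solution $u\in\bigcap_{j=0}^{2N+1}C^j([0,\infty),H^{2N+1-j}(\R^2\times\T))$. For every $\rho\in(0,1/2)$,
\begin{equation}\label{thm1:decay}
\begin{split}
&|u|\le C_\rho\,\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{-\rho},\qquad|\p u|\le C\ve\w{t+|x|}^{-1/2}\w{t-|x|}^{-1/2},\\
&|\p_yu|\le C\ve\w{t+|x|}^{-1}.
\end{split}
\end{equation}
Furthermore, there is a solution $u^\infty$ of $\Box u^\infty=0$, with data in $\dot H^{N+2}(\R^2\times\T)\times H^{N+1}(\R^2\times\T)$, for which
\begin{equation}\label{thm1:scatter}
\|\p(u-u^\infty)(t)\|_{H^{N+1}(\R^2\times\T)}\le C\ve^2(1+t)^{-1/2}.
\end{equation}
The constants $C$ and $C_\rho$ do not depend on the data.
\end{theorem}

\begin{remark}
{\it With $\rho=0.4$, this is Theorem 1.1 of Hou, Tao and Yin \cite{HTY2}. Our contribution is the proof; the range $\rho<1/2$ is a by-product. Beyond calculus, we use only the standard local theory recalled in Section \ref{sect2-2}, the embedding $H^2\subset L^\infty$ in three dimensions, and the solution formulas for the linear wave equation.}
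\end{remark}

\begin{remark}
{\it Write $u=w+v$, where $w$ is the mean of $u$ in $y$. The zero mode $w$ solves a 2-D wave equation, while the Fourier modes of $v$ solve Klein-Gordon equations. For this reason the scaling field $S=t\p_t+x\cdot\nabla_x$ cannot be commuted with \eqref{QWE}. We shall treat $v$ as a whole, without Fourier series.}
\end{remark}

Let us describe the earlier work. Alinhac \cite{Alinhac} introduced the ghost weight to solve 2-D quasilinear wave equations with null conditions. Georgiev \cite{Georgiev90} used the fact that the forms $Q_{\alpha\beta}$ can be estimated without $S$ to solve 3-D wave-Klein-Gordon systems. For finite systems of this kind in 2-D, see Dong \cite{Dong}, Dong-Ma-Yuan \cite{DMY}, Stingo \cite{Stingo} and Zhang \cite{Zhang}. On product spaces, Huneau and Stingo \cite{HS} treated null forms on $\R^3\times\T$. On $\R^2\times\T$, Hou, Tao and Yin treated cubic nonlinearities in \cite{HTY0}, the null form $Q_0$ in \cite{HTY1}, and system \eqref{QWE} in \cite{HTY2}.

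The argument of \cite{HTY2} is the only earlier proof of Theorem \ref{thm1} that we know. It has four bootstrap assumptions. It relies on weighted Sobolev inequalities, a Hardy inequality, an auxiliary energy of Klainerman-Sideris type \cite{KS}, Kubo's weighted $L^\infty$-$L^\infty$ estimates for 2-D waves and their derivatives \cite{Kubo}, and a Klein-Gordon decay estimate of Georgiev's type \cite{Georgiev92} taken from \cite{HTY1}. The nonlinearity is then estimated several times, in $L^2$ and in $L^\infty$, at different orders.

We now explain our proof, which quotes none of these results. It uses one scale of pointwise norms $[u]_{n,\sigma}$, defined in \eqref{norm}, where $n$ counts vector fields and $\sigma$ is the power of $\w{t+|x|}$ lost relative to free decay. The only bootstrap assumption is that $[u]_{N+1,0}$ is small. The energy estimate and the ordinary Sobolev embedding then give the crude bound $[u]_{2N-2,8/5}\ls\ve$, which even allows $u$ to grow. The main step is the inequality
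\begin{equation}\label{intro:descent}
[u]_{n,\sigma}\ls\ve+[u]_{n+4,\sigma+2/5},\qquad\sigma\ge0.
\end{equation}
Four applications give $[u]_{2N-18,0}\ls\ve$. This closes the bootstrap, and scattering follows with no further energy estimate.

To prove \eqref{intro:descent}, we first bound $w$ itself by Poisson's formula; in null coordinates the integral splits into two one-dimensional convolutions. The rest comes from the classical polar form \eqref{polar} of the wave operator, integrated along rays from the origin. For $w$ it gives a bound on $Sw$, and hence an extra factor $\w{t-|x|}^{-1}$ for $\p w$. For $v$ it is a wave equation on $\T$ along each timelike ray.

Several ingredients are borrowed. The null form calculus is Klainerman's \cite{K86}. The energy weight is Alinhac's, made to grow outside the light cone as in Lindblad-Rodnianski \cite{LR}. Integration of Klein-Gordon equations along rays is due to Klainerman \cite{K85}; see also \cite{LM} and, for product spaces, \cite{HS}. The use of \eqref{cone} near the light cone goes back to \cite{K93}. Lemma \ref{lem:kernel} is essentially a special case of the estimates in \cite{Kubo}, and we prove it directly. The wave part of our norm appears in \cite{Cheng}, and decay is improved in stages at the price of derivatives in \cite{Katayama,HTY2}. We have not seen elsewhere the iteration \eqref{intro:descent} started from bounds without decay, or the pointwise recovery of $Sw$ along rays (in \cite{DMY}, $Sw$ is controlled by the conformal energy).

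Section \ref{sect2} collects the algebraic facts and sets up the bootstrap. Section \ref{sect3} bounds the pointwise norms by the energy, and Section \ref{sect4} bounds the energy by the data. Theorem \ref{thm1} is deduced in Section \ref{sect5}.

\vskip 0.2 true cm
\noindent\textbf{Notations:}
\begin{itemize}
\item $r:=|x|$, $\tau_\pm:=\w{t\pm r}$ and $\Box_{t,x}:=\p_t^2-\Delta_x$. Note that $1\le\tau_-\le\tau_+$.
\item $L_i:=x_i\p_t+t\p_i$ for $i=1,2$, $\Omega:=x_1\p_2-x_2\p_1$ and $Z:=(\p_0,\p_1,\p_2,\p_3,L_1,L_2,\Omega)$. We write $Z^a$ for a product of $|a|$ of these seven fields, in any order.
\item $\bar\p_i:=\p_i+\frac{x_i}r\p_t$ for $i=1,2$, and $\bar\p:=(\bar\p_1,\bar\p_2,\p_y)$. Formulas containing $\bar\p$ are meant for $x\ne0$.
\item $P_{=0}f:=\frac1{2\pi}\int_\T f\,dy$ and $P_{\ne0}:={\rm Id}-P_{=0}$. Each $Z$ commutes with $\Box$, $P_{=0}$ and $P_{\neq0}$. Throughout, $w:=P_{=0}u$ and $v:=P_{\ne0}u$.
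\item $|f|_n:=\sum_{|a|\le n}\sup_y|Z^af|$ and $|\p f|_n:=\sum_{|a|\le n}\sup_y|\p Z^af|$. These are functions of $(t,x)$.
\item Greek indices repeated above and below are summed from $0$ to $3$.
\item $A\ls B$ means $A\le CB$, where $C$ depends only on $N$, on the system and on fixed exponents.
\end{itemize}

\section{Preliminaries and the bootstrap assumption}\label{sect2}

\subsection{Some basic lemmas}

We call $\cN(f,g,h)=\cN^{\alpha\beta\gamma}\p_\alpha f\p_\beta g\p_\gamma h$ a \emph{cubic null form} if its constant coefficients satisfy the condition in \eqref{null}. For fixed $i,j,k$, the coefficients $Q^{\alpha\beta\gamma}_{ijk}$ define such a form: take $f=g=e^{\xi_0t+\xi_1x_1+\xi_2x_2}$ in \eqref{sym}.

\begin{lemma}\label{lem:commute}
$Z^aG^i$ is a linear combination, with constant coefficients, of terms
\begin{equation}\label{terms}
\begin{aligned}
&Q_{\alpha\beta}(Z^bu^j,Z^cu^k),&&|b|+|c|\le|a|+1,\\
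&\cN(Z^bu^j,Z^cu^k,Z^du^l),&&|b|+|c|+|d|\le|a|,
\end{aligned}
\end{equation}
where $\cN$ is a cubic null form. The same holds for $Z^aG^i-\sum_{j,k}Q^{\alpha\beta\gamma}_{ijk}\p^2_{\alpha\beta}Z^au^j\p_\gamma u^k$, with the additional restriction $|b|,|c|\le|a|$.
\end{lemma}
\begin{proof}
For each field $Z$ we have $Z\p f=\p Zf+A\p f$, where $A$ is a constant matrix and $e^{\theta A}$ is a Lorentz transformation of $(\xi_0,\xi_1,\xi_2)$ fixing $\xi_3$. Apply $Z$ to a multilinear form $B(\p f,\p g,\dots)$. We get the Leibniz terms, and one more term given by the form $\frac d{d\theta}|_{\theta=0}B(e^{\theta A}\cdot,e^{\theta A}\cdot,\dots)$. The span of the $Q_{\alpha\beta}$ and the space of cubic null forms are Lorentz invariant, so this form is of the same kind as $B$. Now induct on $|a|$. An argument of order $|a|+1$ arises only when all the fields fall on $u^j$ in $Q_{\alpha\beta}(\p_\gamma u^j,u^k)$. By \eqref{sym}, these terms add up to the subtracted expression.
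\end{proof}

The next lemma expresses the gain from the null structure.

\begin{lemma}\label{lem:null}
For smooth $f,g,h$ and a cubic null form $\cN$,
\begin{equation}\label{strong}
\tau_+|Q_{\alpha\beta}(f,g)|\ls|Zf||\p g|+|\p f||Zg|
\end{equation}
and
\begin{equation}\label{good}
\begin{split}
|Q_{\alpha\beta}(f,g)|&\ls|\bar\p f||\p g|+|\p f||\bar\p g|,\\
|\cN^{\alpha\beta\gamma}\p^2_{\alpha\gamma}f\p_\beta g|&\ls|\bar\p\p f||\p g|+|\p^2f||\bar\p g|,\\
|\cN(f,g,h)|&\ls|\bar\p f||\p g||\p h|+|\p f||\bar\p g||\p h|+|\p f||\p g||\bar\p h|.
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Put $(X_0,X_1,X_2)=(t,-x_1,-x_2)$. Each $\Omega_{\alpha\beta}=X_\alpha\p_\beta-X_\beta\p_\alpha$ is one of $0,\pm L_i,\pm\Omega$. Hence \eqref{strong} follows from
\[
X_\gamma Q_{\alpha\beta}(f,g)=\Omega_{\gamma\alpha}f\,\p_\beta g-\Omega_{\gamma\beta}f\,\p_\alpha g+\p_\gamma f\,\Omega_{\alpha\beta}g,\qquad\gamma=0,1,2.
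\]
With $\nu=(1,-x/r,0)$ we have $\p f=\nu\p_tf+(0,\bar\p f)$, and therefore $\p^2_{\alpha\gamma}f=\nu_\alpha\nu_\gamma\p_t^2f+O(|\bar\p\p f|)$. Insert these on the left of \eqref{good}. The term without $\bar\p$ vanishes by antisymmetry or by the null condition.
\end{proof}

We also need some relations among the vector fields. Define
\[
\cH:=L_1^2+L_2^2-\Omega^2+(t^2-r^2)\Box.
\]

\begin{lemma}\label{lem:fields}
For smooth $f(t,x,y)$,
\begin{align}
&(S^2+S)f-(t^2-r^2)\p_y^2f=\cH f,\label{polar}\\
&|\cH f|\ls\min\{1,t+r\}\big(|f|_2+\tau_+\tau_-|\Box f|\big),\label{Hbound}\\
&\tau_+|\Box_{t,x}f|\ls\tau_-|f|_2.\label{cone}
\end{align}
If $\p_yf=0$, then
\begin{equation}\label{fields}
\tau_+|\bar\p f|\ls|Zf|+\tau_-|\p f|,\qquad\tau_-|\p f|\ls|Zf|+|Sf|.
\end{equation}
If $P_{=0}f=0$, then
\begin{equation}\label{poincare}
|f|_0\ls\|\p_yf\|_{L^2(\T)}\ls|\p_y^2f|_0.
\end{equation}
\end{lemma}
\begin{proof}
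With $D=x\cdot\nabla_x$, the identity \eqref{polar} follows from
\begin{gather*}
S^2+S=t^2\p_t^2+2tD\p_t+D^2+2t\p_t+D,\\
L_1^2+L_2^2=r^2\p_t^2+2tD\p_t+t^2\Delta_x+2t\p_t+D,\qquad\Omega^2=r^2\Delta_x-D^2.
\end{gather*}
The coefficients of $L_i$ and $\Omega$ are $O(t+r)$, which gives \eqref{Hbound}. The bound \eqref{cone} is trivial if $\tau_-\ge\tau_+/10$. Otherwise $t$ is comparable to $\tau_+$, and we use
\[
t^2\Box_{t,x}=(t^2-r^2)\p_t^2+\sum_{i=1}^2(x_iL_i\p_t-tL_i\p_i).
\]
The bounds \eqref{fields} follow from
\begin{gather*}
(t+r)\bar\p_i=2L_i+(t-r)\Big(\frac{x_i}r\p_t-\p_i\Big),\qquad(t^2-r^2)\p_t=tS-\sum_{j=1}^2x_jL_j,\\
(t^2-r^2)\p_i=tL_i-x_iS+\sum_{j=1}^2x_j(x_i\p_j-x_j\p_i).
\end{gather*}
Finally, a real function of mean zero on $\T$ vanishes somewhere. Integrating from such a point, for $f$ and for $\p_yf$, gives \eqref{poincare}.
\end{proof}

\subsection{The bootstrap assumption}\label{sect2-2}

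By \eqref{sym}, a small $\p u$ solves a symmetric hyperbolic system. The standard local theory (see \cite{Kato} and \cite[Chapter 2]{Majda}) therefore provides $c_0>0$ with the following properties. Let $k\ge4$, and take data in $H^{k+1}\times H^k$ with $\sup|\p u(0)|<c_0$. Then \eqref{QWE} has a unique local solution in $\bigcap_{j\le k+1}C^j_tH^{k+1-j}$, and it can be continued as long as $|\p u|+|\p^2u|\le c_0$. For $C_c^\infty$ data, the solution is smooth and has compact support on compact time intervals.

Until Section \ref{sect5}, the data belong to $C_c^\infty(\R^2\times\T)$, $\ve$ is small, and $u$ is the smooth solution on an interval $[0,T]$. No constant will depend on $T$ or on the supports. For $n\ge1$ and $\sigma\ge0$, set
\begin{equation}\label{norm}
[u]_{n,\sigma}:=\sup_{[0,T]\times\R^2}\tau_+^{-\sigma}\Big(\tau_+^{1/2}|w|_n+\tau_+^{1/2}\tau_-|\p w|_{n-1}+\tau_+|v|_n\Big).
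\end{equation}
By \eqref{fields}, for $|b|\le n-1$ we have
\begin{equation}\label{basic}
|ZZ^bw|+\tau_-|\p Z^bw|+\tau_+|\bar\p Z^bw|\ls[u]_{n,\sigma}\tau_+^{\sigma-1/2},\qquad|ZZ^bv|\ls[u]_{n,\sigma}\tau_+^{\sigma-1}.
\end{equation}
Our bootstrap assumption, in force throughout Sections \ref{sect3} and \ref{sect4}, is
\begin{equation}\label{BA}
[u]_{N+1,0}\le\ve_1,
\end{equation}
where $\ve_1\in(0,1)$ is a constant independent of $\ve$, to be fixed in Lemma \ref{lem:energy}.

The energy carries the weight $\omega(q):=(1+q+\w q)^6$, always evaluated at $q=r-t$. It is comparable to $1$ for $r\le t$ and to $\tau_-^6$ for $r\ge t$. Since $q+\w q\ge1/(2\w q)$,
\begin{equation}\label{weight}
2\w q^{-2}\le\frac{\omega'(q)}{\omega(q)}=\frac6{\w q}\cdot\frac{q+\w q}{1+q+\w q}\le6.
\end{equation}
Put
\[
E(t)^2:=\sum_{|a|\le2N}\int_{\R^2\times\T}\omega|\p Z^au|^2dxdy,\qquad\cE:=\ve+\sup_{0\le t\le T}(1+t)^{-1/10}E(t).
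\]
The following bound at $t=0$ does not use \eqref{BA}.

\begin{lemma}\label{lem:data}
We have $E(0)+\sup_x\w x^3|u|_{2N-1}(0,x)\ls\ve$.
\end{lemma}
\begin{proof}
Each $Z^a$ is a sum of operators $p_b\p^b$ with $|b|\le|a|$, where $p_b(t,x)$ is a polynomial of degree at most $|b|$. By the Sobolev embedding, it is enough to show that
\[
\|\w x^{3+|b|}\p^bu(0)\|_{L^2}\ls\ve\qquad\text{for }|b|\le2N+1.
\]
We induct on the number $b_0$ of time derivatives. The cases $b_0\le1$ are contained in \eqref{data}. For $b_0\ge2$, solve \eqref{QWE} for $\p_t^2u$ to get $\p_t^2u=\Delta_{x,y}u+F(\p u,\nabla_{x,y}\p u)$, where $F$ is smooth near $0$ and $F(0)=0$, $F'(0)=0$. Differentiate this equation. The linear term is covered by the induction hypothesis. Every other term is a bounded function times a product of at least two derivatives of $u$, each of order at most $|b|$ and with fewer than $b_0$ time derivatives. Their orders add up to at least $|b|$, so together they absorb the weight $\w x^{3+|b|}$. Put the highest one in $L^2$ and the others, which have order at most $N+1$, in $L^\infty$.
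\end{proof}

\section{Pointwise estimates}\label{sect3}

The goal of this section is the bound $[u]_{2N-18,0}\ls\cE$.

\subsection{Crude estimates and estimates of the nonlinearity}

\begin{lemma}\label{lem:crude}
On $[0,T]\times\R^2$,
\begin{equation}\label{crude}
|\p u|_{2N-2}+|v|_{2N-2}+(1+t)^{-1}|u|_{2N-2}\ls\cE(1+t)^{1/10}\omega^{-1/2}.
\end{equation}
In particular, $[u]_{2N-2,8/5}\ls\cE$.
\end{lemma}
\begin{proof}
By \eqref{weight}, $\omega$ varies by a bounded factor on unit balls. The embedding $H^2\subset L^\infty$ on such balls bounds the first term, and \eqref{poincare} then bounds the second. For the third, integrate the first bound in time, using Lemma \ref{lem:data} and the fact that $\omega^{-1/2}$ increases with $t$. The last assertion follows because $\omega\ge1$, $\tau_-\le\tau_+$ and $\frac12+1+\frac1{10}=\frac85$.
\end{proof}

\begin{lemma}\label{lem:source}
For $2\le n\le2N-2$ and $\sigma\ge0$,
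\begin{equation}\label{source}
\begin{split}
|P_{=0}G|_{n-2}&\ls[u]_{N+1,0}[u]_{n,\sigma}\,\tau_+^{\sigma-2}\tau_-^{-1},\\
|G|_{n-2}&\ls[u]_{N+1,0}[u]_{n,\sigma}\big(\tau_+^{\sigma-2}\tau_-^{-1}+\tau_+^{\sigma-5/2}\big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Consider a term \eqref{terms} with $|a|\le n-2$. Its highest argument has order at most $n-1$, and the others have order at most $N$. We apply \eqref{basic} with $(n,\sigma)$ to the former and with $(N+1,0)$ to the latter. Split each argument according to $u=w+v$. Use \eqref{strong} for the quadratic terms and \eqref{good} for the cubic terms in $w$ alone. For the other cubic terms, note that at $\sigma=0$ both $\p Z^bw$ and $\p Z^bv$ decay at least like $(\tau_+\tau_-)^{-1/2}$. Since $[u]_{N+1,0}\le1$, we obtain $C[u]_{N+1,0}[u]_{n,\sigma}\tau_+^\sigma$ times the following weights:
\[
\renewcommand{\arraystretch}{1.4}
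\begin{array}{c|ccccc}
\text{arguments}&ww&vv&wv,\ vw&www&\text{cubic with some }v\\\hline
\text{weight}&\tau_+^{-2}\tau_-^{-1}&\tau_+^{-3}&\tau_+^{-5/2}&\tau_+^{-5/2}\tau_-^{-2}&\tau_+^{-2}\tau_-^{-1}
\end{array}
\]
Every weight except the third is at most $\tau_+^{-2}\tau_-^{-1}$. The terms of type $wv$ and $vw$ have mean zero in $y$, so they do not contribute to $P_{=0}G$.
\end{proof}

In the next two subsections we fix $1\le n\le2N-6$ and $\sigma\ge0$, and write
\[
M:=\cE+[u]_{n+4,\sigma+2/5}.
\]
By \eqref{norm}, \eqref{BA} and Lemma \ref{lem:source},
\begin{equation}\label{input}
|v|_{n+4}\le M\tau_+^{\sigma-3/5},\qquad\tau_+\tau_-|\Box w|_{n+2}\ls M\tau_+^{\sigma-3/5},\qquad\tau_+\tau_-|\Box v|_{n+2}\ls M\tau_+^{\sigma-1/10}.
\end{equation}

\subsection{Pointwise estimates of the zero mode}

We begin with a linear estimate.

\begin{lemma}\label{lem:kernel}
Let $\sigma\ge0$ and $0<\rho<\mu\le1/2$. Suppose that $\phi\in C^\infty([0,T]\times\R^2)$ satisfies
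\[
|\Box_{t,x}\phi|\le\tau_+^{\sigma-3/2-\mu}\tau_-^{-1},\qquad\text{and}\qquad|\phi|+|\p_t\phi|\le\w r^{-3}\ \text{ for }t\le1.
\]
Then $|\phi|\ls\tau_+^{\sigma-1/2}\tau_-^{-\rho}$.
\end{lemma}
\begin{proof}
Only $t\ge1$ needs proof. Multiply $\phi$ by a smooth function of $t$ which vanishes near $0$ and equals $1$ for $t\ge1$. The bound on $\Box_{t,x}\phi$ is preserved up to a constant, so we may assume that $\phi$ has zero data. Then
\[
\phi(t,x)=\frac1{2\pi}\int_0^t\int_{|x-z|<t-s}\frac{\Box_{t,x}\phi(s,z)}{\sqrt{(t-s)^2-|x-z|^2}}\,dz\,ds.
\]
Let $\ell=|z|$. On the domain of integration $s+\ell\le t+r$, and so
\[
\ell\,|\Box_{t,x}\phi(s,z)|\ls\w{t+r}^\sigma\w{s+\ell}^{-1/2-\rho}\w{s-\ell}^{-1-(\mu-\rho)}.
\]
If $\theta$ is the angle from $x$ to $z$, then $(t-s)^2-|x-z|^2=A\cos^2\frac\theta2+B\sin^2\frac\theta2$, where
\[
A=(t-s)^2-(r-\ell)^2\ \ge\ B=(t-s)^2-(r+\ell)^2.
\]
We claim that
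\begin{equation}\label{angle}
\int\big(A\cos^2\tfrac\theta2+B\sin^2\tfrac\theta2\big)^{-1/2}d\theta\le2\pi|B|^{-1/2},
\end{equation}
the integral being over those $\theta\in(-\pi,\pi)$ for which the bracket is positive. If $B>0$, the bracket is at least $B$. If $B<0$, the substitution $\zeta=\tan\frac\theta2$ turns the integral into
\[
2\int_{|B|\zeta^2<A}(A-|B|\zeta^2)^{-1/2}(1+\zeta^2)^{-1/2}d\zeta,
\]
and dropping the last factor gives \eqref{angle}.

In the variables $p=s+\ell$ and $p'=s-\ell$ we have $B=(t-r-p)(t+r-p')$. Therefore
\[
|\phi(t,x)|\ls\tau_+^\sigma\int_\R\frac{\w p^{-1/2-\rho}}{|t-r-p|^{1/2}}\,dp\int_\R\frac{\w{p'}^{-1-(\mu-\rho)}}{|t+r-p'|^{1/2}}\,dp'\ls\tau_+^\sigma\,\tau_-^{-\rho}\,\tau_+^{-1/2}.
\]
Here we used $\int_\R\w p^{-\kappa}|p_0-p|^{-1/2}dp\ls\w{p_0}^{1/2-\min\{\kappa,1\}}$ for $\kappa>1/2$, $\kappa\ne1$, which is seen by cutting the integral at $|p|=|p_0|/2$ and $|p|=2|p_0|$.
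\end{proof}

\begin{lemma}\label{lem:zero}
We have $|w|_n+\tau_-|\p w|_{n-1}\ls M\tau_+^{\sigma-1/2}$.
\end{lemma}
\begin{proof}
By \eqref{crude}, $|w|_{n+2}+|\p w|_{n+2}\ls\cE\w r^{-3}$ for $t\le1$. Hence \eqref{input} and Lemma \ref{lem:kernel}, with $\mu=1/10$ and $\rho=1/20$, give
\[
|w|_{n+2}\ls M\tau_+^{\sigma-1/2}.
\]
Now let $\phi=Z^aw$ with $|a|\le n-1$. This bound, \eqref{Hbound} and \eqref{input} show that $|\cH\phi|\ls M\tau_+^{\sigma-1/2}$. Since $\p_y\phi=0$, the identity \eqref{polar} says that
\[
\frac d{d\lambda}\big[\lambda(S\phi)(\lambda t,\lambda x)\big]=(\cH\phi)(\lambda t,\lambda x).
\]
Integrating over $[0,1]$ and using $\lambda\tau_+\le\w{\lambda(t+r)}\le\tau_+$, we find
\[
|S\phi(t,x)|\ls M\tau_+^\sigma\int_0^1(\lambda\tau_+)^{-1/2}d\lambda=2M\tau_+^{\sigma-1/2}.
\]
The second inequality of \eqref{fields} finishes the proof.
\end{proof}

\subsection{Pointwise estimates of the non-zero modes}

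\begin{lemma}\label{lem:nonzero}
We have $|v|_n\ls M\tau_+^{\sigma-1}$.
\end{lemma}
\begin{proof}
Since $\p_y^2=\Box_{t,x}-\Box$, the bounds \eqref{poincare} and \eqref{cone} give
\[
\tau_+|v|_n\ls\tau_-|v|_{n+2}+\tau_+|\Box v|_n.
\]
The last term is $O(M\tau_+^\sigma)$ by \eqref{input}. It remains to prove
\begin{equation}\label{goal}
\tau_-|v|_{n+2}\ls M\tau_+^\sigma.
\end{equation}

Suppose first that $r\ge t$. Then $\tau_-^3|v|_{n+2}\ls\cE\tau_+^{1/10}$ by \eqref{crude}. Together with \eqref{input}, this gives
\[
\tau_-|v|_{n+2}=\big(\tau_-^3|v|_{n+2}\big)^{1/3}|v|_{n+2}^{2/3}\ls M\tau_+^{\frac1{30}+\frac23(\sigma-\frac35)}\le M\tau_+^\sigma.
\]

Next fix $(t,x)$ with $r<t$. Let $\phi=Z^av$ with $|a|\le n+2$, and put $V(\lambda,y)=\lambda\phi(\lambda t,\lambda x,y)$ for $0\le\lambda\le1$. Then $\p_\lambda^2V=\lambda^{-1}(S^2\phi+S\phi)(\lambda t,\lambda x,y)$. Thus \eqref{polar} becomes a wave equation on $\T$:
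\[
\p_\lambda^2V-(t^2-r^2)\p_y^2V=\lambda^{-1}(\cH\phi)(\lambda t,\lambda x,y),\qquad(V,\p_\lambda V)|_{\lambda=0}=(0,\phi(0,0,y)).
\]
By \eqref{Hbound} and \eqref{input}, $|\cH\phi|\ls M\min\{1,t+r\}\tau_+^{\sigma-1/10}$ everywhere. The energy inequality for $V$, with the substitution $z=\lambda(t+r)$, yields
\begin{align*}
\sqrt{t^2-r^2}\,\|\p_y\phi(t,x,\cdot)\|_{L^2(\T)}
&\le\|\phi(0,0,\cdot)\|_{L^2(\T)}+\int_0^1\|(\cH\phi)(\lambda t,\lambda x,\cdot)\|_{L^2(\T)}\frac{d\lambda}\lambda\\
&\ls M+M\tau_+^\sigma\int_0^\infty\min\{1,z\}\w z^{-1/10}\frac{dz}z\ls M\tau_+^\sigma.
\end{align*}
Since $\tau_-\le1+\sqrt{t^2-r^2}$, the bound \eqref{goal} follows from this, \eqref{poincare} and the first inequality of \eqref{input}.
\end{proof}

\begin{corollary}\label{cor:decay}
We have $[u]_{2N-18,0}\ls\cE$.
\end{corollary}
\begin{proof}
Lemmas \ref{lem:zero} and \ref{lem:nonzero} say that
\[
[u]_{n,\sigma}\ls\cE+[u]_{n+4,\sigma+2/5}\qquad\text{for }1\le n\le2N-6,\ \sigma\ge0.
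\]
Starting from Lemma \ref{lem:crude}, apply this with $(n,\sigma)$ equal to $(2N-6,\frac65)$, $(2N-10,\frac45)$, $(2N-14,\frac25)$ and $(2N-18,0)$ in turn.
\end{proof}

\section{Energy estimates}\label{sect4}

\begin{lemma}\label{lem:energy}
If the constant $\ve_1$ in \eqref{BA} is small enough, depending only on $N$ and the system, then $\cE\ls\ve$.
\end{lemma}
\begin{proof}
Set
\[
e=\sum_{|a|\le2N}|\p Z^au|^2,\qquad\bar e=\sum_{|a|\le2N}|\bar\p Z^au|^2,\qquad\Theta=\tau_+^{-1}e^{1/2}+\tau_+^{-1/2}\tau_-^{-1}\bar e^{1/2}.
\]
For $|b|\le N$, \eqref{basic} and \eqref{BA} give $|\bar\p Z^bu|\ls\ve_1\tau_+^{-1}$ and $|\p Z^bu|\ls\ve_1(\tau_+^{-1/2}\tau_-^{-1}+\tau_+^{-1})$. Consequently, for $|b|,|d|\le N$ and $|c|\le2N$,
\begin{equation}\label{product}
|\bar\p Z^bu||\p Z^cu|+|\p Z^bu||\bar\p Z^cu|+|\p Z^bu||\p Z^du||\p Z^cu|\ls\ve_1\Theta.
\end{equation}

Let $h^{\alpha\beta}$ be the $m\times m$ matrix with entries $\sum_kQ_{ijk}^{\alpha\beta\gamma}\p_\gamma u^k$, and put $g^{\alpha\beta}=\eta^{\alpha\beta}I-h^{\alpha\beta}$ with $\eta={\rm diag}(1,-1,-1,-1)$. By \eqref{sym}, $g^{\alpha\beta}=g^{\beta\alpha}$ is a symmetric matrix. For $\Phi=Z^au$ with $|a|\le2N$, write $R=g^{\alpha\beta}\p^2_{\alpha\beta}\Phi$. By Lemma \ref{lem:commute}, $R$ consists of terms \eqref{terms} in which all arguments have order at most $2N$, and all but one have order at most $N$. Thus $|R|\ls\ve_1\Theta$ by \eqref{good} and \eqref{product}.

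Consider the current
\[
J_a^\alpha=2\p_t\Phi\cdot g^{\alpha\beta}\p_\beta\Phi-\delta_0^\alpha\,\p_\gamma\Phi\cdot g^{\gamma\beta}\p_\beta\Phi.
\]
Its density is $J_a^0=(1+O(\ve_1))|\p\Phi|^2$. With $q=r-t$, the symmetry of $g$ gives
\begin{align*}
\p_\alpha J_a^\alpha&=2\p_t\Phi\cdot R-2\p_t\Phi\cdot(\p_\alpha h^{\alpha\beta})\p_\beta\Phi+\p_\alpha\Phi\cdot(\p_th^{\alpha\beta})\p_\beta\Phi,\\
J_a^\alpha\p_\alpha q+|\bar\p\Phi|^2&=-2\p_\alpha q\,\p_t\Phi\cdot h^{\alpha\beta}\p_\beta\Phi-\p_\alpha\Phi\cdot h^{\alpha\beta}\p_\beta\Phi.
\end{align*}
Taking $\cN^{\alpha\beta\gamma}=Q^{\alpha\beta\gamma}_{ijk}$, the four terms containing $h$ are, up to constant factors, the sums over $i,j,k$ of
\[
\p_t\Phi^i\,\cN^{\alpha\beta\gamma}\p^2_{\alpha\gamma}u^k\p_\beta\Phi^j,\qquad\cN(\Phi^i,\Phi^j,\p_tu^k),\qquad\p_t\Phi^i\,\cN(q,\Phi^j,u^k),\qquad\cN(\Phi^i,\Phi^j,u^k).
\]
Note that $\bar\p q=0$ and $|\p q|=\sqrt2$. By \eqref{good} and \eqref{product}, both right-hand sides are therefore bounded by
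\[
C\ve_1\Theta e^{1/2}\ls\ve_1\big(\tau_+^{-1}e+\tau_-^{-2}\bar e\big).
\]
Let $J=\sum_{|a|\le2N}J_a$. Since $\p_\alpha(\omega J^\alpha)=\omega\p_\alpha J^\alpha+\omega'J^\alpha\p_\alpha q$, we obtain from \eqref{weight}
\[
\p_\alpha(\omega J^\alpha)+2\tau_-^{-2}\omega\bar e\le C\ve_1\big(\tau_+^{-1}\omega e+\tau_-^{-2}\omega\bar e\big).
\]
For small $\ve_1$ the last term is absorbed on the left, and $e/2\le J^0\le2e$. Integration over $\R^2\times\T$ gives
\[
\frac d{dt}\int\omega J^0dxdy\le\frac{C_1\ve_1}{1+t}\int\omega J^0dxdy.
\]
Choose $\ve_1$ so that also $C_1\ve_1\le1/5$. Then $E(t)\ls E(0)(1+t)^{1/10}$, and Lemma \ref{lem:data} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect5}

\begin{proof}
\emph{Global existence and decay for $C_c^\infty$ data.} Fix $\ve_1$ as in Lemma \ref{lem:energy}. The norm $[u]_{N+1,0}$ is continuous in $T$, and it is $O(\ve)$ at $T=0$ by Lemma \ref{lem:data}. Since $N\ge21$, we have $2N-18\ge N+3$. So, as long as \eqref{BA} holds, Corollary \ref{cor:decay} and Lemma \ref{lem:energy} give
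\begin{equation}\label{final}
[u]_{N+3,0}\le C\ve.
\end{equation}
For small $\ve$, this implies $[u]_{N+1,0}\le\ve_1/2$ and $|\p u|+|\p^2u|\le c_0/2$. By continuity and the local theory, $u$ is global and \eqref{final} holds for every $T$.

From \eqref{final} and Lemma \ref{lem:source} with $(n,\sigma)=(N+3,0)$,
\begin{equation}\label{final:source}
|\Box w|\ls\ve^2\tau_+^{-2}\tau_-^{-1},\qquad|G|_{N+1}\ls\ve^2\big(\tau_+^{-2}\tau_-^{-1}+\tau_+^{-5/2}\big).
\end{equation}
By \eqref{crude} and Lemma \ref{lem:kernel} with $\sigma=0$ and $\mu=1/2$, we get $|w|\ls\ve\tau_+^{-1/2}\tau_-^{-\rho}$ for each $\rho\in(0,1/2)$. Moreover, \eqref{final} contains the bounds
\[
|\p w|\ls\ve\tau_+^{-1/2}\tau_-^{-1},\qquad|v|+|\p v|\ls\ve\tau_+^{-1}\le\ve\tau_+^{-1/2}\tau_-^{-1/2}.
\]
Since $u=w+v$ and $\p_yu=\p_yv$, this proves \eqref{thm1:decay}.

\emph{General data.} Approximate the data in the norm \eqref{data} by $C_c^\infty$ data of size at most $2\ve$. By \eqref{crude}, the corresponding solutions are bounded in $C^{2N-1}$ on compact sets. A subsequence converges in $C^{2N-2}_{\rm loc}$ to a global solution $u$ of \eqref{QWE}, which inherits \eqref{thm1:decay}, \eqref{final} and \eqref{final:source}. The energy bound gives $\p^bu\in L^\infty_{\rm loc}([0,\infty),L^2)$ for $1\le|b|\le2N+1$, and the case $b=0$ follows by integration in time. Hence $u\in\bigcap_{j\le2N}C^j_tH^{2N-j}$. By uniqueness with $k=2N-1$, $u$ coincides with the local solution of class $\bigcap_{j\le2N+1}C^j_tH^{2N+1-j}$ while the latter exists. By \eqref{final} and the continuation criterion, the latter is global.

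\emph{Scattering.} We have $\int_0^\infty(\tau_+^{-4}\tau_-^{-2}+\tau_+^{-5})\,r\,dr\ls(1+t)^{-3}$. Therefore \eqref{final:source} implies
\[
\|G(t)\|_{H^{N+1}(\R^2\times\T)}\ls\ve^2(1+t)^{-3/2}.
\]
Let $\cX\subset\dot H^{N+2}\times H^{N+1}$ be the Hilbert space of pairs $(f,g)$, with $f$ taken modulo constants, normed by $\|(\nabla_{x,y}f,g)\|_{H^{N+1}}$. The free wave group $W(t)$ is unitary on $\cX$. Define
\[
(u^\infty,\p_tu^\infty)(t):=W(t)\Big[(u_{(0)},u_{(1)})+\int_0^\infty W(-s)(0,G(s))\,ds\Big],
\]
where the integral converges absolutely in $\cX$. Then $\Box u^\infty=0$, and Duhamel's formula gives
\[
\|\p(u-u^\infty)(t)\|_{H^{N+1}}\le\int_t^\infty\|G(s)\|_{H^{N+1}}\,ds\ls\ve^2(1+t)^{-1/2}.
\]
This is \eqref{thm1:scatter}.
\end{proof}

\end{document}
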